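\documentclass[leqno]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wp}{W^{(1)}}
\newcommand{\Xp}{X^{(1)}}
\newcommand{\Op}{\Omega^{(1)}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\htheta}{\widehat{\theta}}
\newcommand{\bX}{\overline{\mathbb{X}}}
\newcommand{\bq}{\mathbf{q}}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}

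\title{Affine pro-$p$ Hecke algebras without Bernstein relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Schmidt's structure theorem for affine pro-$p$ Hecke algebras, over any commutative ring and for all parameters. The Bernstein relations are replaced by the fact that a reflection brings two points on opposite sides of its mirror closer together. This fact yields a filtration of the Hecke algebra, from which the centralizer of the Bernstein subalgebra, the center, and the canonical basis of the center are all read off. The finiteness statements are obtained with no noetherian hypothesis on the coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

This article contains a new proof of the main structure theorem of Schmidt's paper \cite[Theorem 3.7.1]{Schmidt}. That theorem concerns an \textit{affine pro-$p$ Hecke algebra} $\cH$, a deformation of the group algebra of an extension $\Wp$ of an affine Weyl-type group by an abelian group $T$. The translations $\Xp \leq \Wp$ index a basis $\htheta(x)$ of a subalgebra $\cA \subseteq \cH$, and $\Wp$ acts on $\cA$ by permuting this basis. The theorem asserts that
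\[ Z(\cH) = \cA^{\Wp}, \]
that the orbit sums of the $\htheta(x)$ do not depend on the Weyl chamber used to define them, and that, under mild hypotheses, $\cH$ is finite over its finitely generated center. The complete statement is Theorem \ref{thm:structure} below.

The prototype is the theorem of Bernstein and Zelevinsky on affine Hecke algebras, published in generalized form by Lusztig \cite{Lusztig}. Vignéras extended it to non-invertible parameters \cite{VigGen} and to pro-$p$-Iwahori Hecke algebras, first of split groups \cite{VigProP} and then of all reductive $p$-adic groups \cite{VigI,VigII}. See also Ollivier \cite{Ollivier} on the canonical nature of the central elements, and Rostami \cite{Rostami} on Iwahori-Hecke algebras of non-split groups. Schmidt's axioms cover these algebras as well as the affine Yokonuma-Hecke algebras.

The proofs known to us derive the centrality of the invariants from an exact commutation formula, the \textit{Bernstein relations}. Lusztig obtains it by computation, Haines, Kottwitz and Prasad \cite{HKP} from intertwining integrals, and Görtz \cite{Goertz} from Ram's alcove walks \cite{Ram}. In the pro-$p$ case the correction terms in this formula are delicate. Schmidt attaches a canonical element of $\cH$ to each hyperplane, expresses the correction terms by these elements, and cancels them in pairs. Two further arguments then determine the centralizer of $\cA$ and show that there are no other central elements.

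Our point is that the correction terms need not be computed. It is enough to know that they are of lower order. We extend the basis of $\cA$ to the usual basis $\htheta(w)$ of $\cH$, and filter $\cH$ by the distance $\delta(w)$ through which the linear part of $w$ moves a fixed regular vector. A one-step induction shows that
\[ \htheta(v) f = v(f)\,\htheta(v) + (\text{terms with } \delta < \delta(v)) \qquad (f \in \cA). \]
A look at supports then shows that no nonzero $h$ of order less than $\delta(v)$ satisfies $hf = v(f)h$ for all $f \in \cA$. Now let $z \in \cA$ be invariant, and suppose that it commutes with everything of order less than $\delta(v)$. The commutator of $z$ and $\htheta(v)$ is exactly such an $h$, so it vanishes. By induction $z$ is central. The same two lemmas give the centralizer, the reverse inclusion, and the independence of the Weyl chamber.

The preparations become shorter as well. We construct the elements $\htheta(w)$ from a closed formula, so that neither abstract orientations, nor a classification of cocycles, nor the word problem for Coxeter groups is needed. For the finiteness statements we pass to the center of $\Xp$, where E.~Noether's argument for finite groups applies. The outside results we use are the basic theory of reflection groups, Dickson's lemma and Hilbert's basis theorem. We do not reprove the generalized Bernstein relations of \cite{Schmidt}, which are of interest in their own right.

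Several ingredients have earlier sources. The elements $\htheta(w)$ and their product formula come from \cite{Ram,Goertz,Schmidt,VigI}, and the specialization of parameters is used as in \cite{Schmidt}. Our closed formula combines Görtz's distant alcove with the quotients of two basis elements that occur in Bernstein's definition and in \cite{HP}. Lemma \ref{lem:fold} is a metric form of the known monotonicity of the direction of a gallery under positive folding \cite{GL,Ram}. Lemma \ref{lem:rigid} is a twisted version of Schmidt's centralizer argument; it resembles the absence of maps between distinct standard bimodules in Soergel's theory \cite{Soergel}. In \cite[\S 2.1]{HKP} a commutator is also shown to vanish by a torsion argument, but one that starts from the explicit intertwiner. The use of the weak order in \S\ref{sub:finite} is Schmidt's, and the use of a central subgroup of finite index follows \cite{VigII}. What we have not seen elsewhere is the deduction of centrality from triangularity alone.

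Section \ref{sec:maps} fixes the setting, constructs the Bernstein maps and proves the triangularity. Section \ref{sec:structure} treats the finiteness properties of $\Wp$, the centralizer and the center, and ends with the structure theorem.

\section{Hecke algebras and Bernstein maps}\label{sec:maps}

\subsection{The groups and their geometry}

Let $W$ be an \textbf{affine extended Coxeter group} in the sense of \cite[\S 3.1]{Schmidt}. This provides the following data, where the scalar product is obtained by averaging over $W_0$.
\begin{itemize}
\item $W$ acts by isometries on a finite-dimensional euclidean space $V$ and preserves a locally finite set $\fH$ of affine hyperplanes. Each of these is parallel to a member of $\fH$ through $0$.
\item $W = W_{\op{aff}} \rtimes \Omega$. Here $W_{\op{aff}}$ maps isomorphically onto the group generated by the reflections in $\fH$, and $\Omega$ is the stabilizer of a chamber $C_0$. The reflections in the walls of $C_0$ form the set $S \subseteq W_{\op{aff}}$, and $H_s$ denotes the wall of $s \in S$.
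\item The group $W_0$ of linear parts is finite, and is generated by the reflections in the members of $\fH$ through $0$.
\item The subgroup $X \leq W$ of elements acting by translations is finitely generated and abelian. Its translation vectors span $V/L$, where $L$ is the intersection of the members of $\fH$ through $0$.
\end{itemize}
We also fix an extension $1 \to T \to \Wp \xrightarrow{\pi} W \to 1$ with $T$ abelian, and lifts $n_s \in \Wp$ of the $s \in S$. (In \cite{Schmidt} the $n_s$ satisfy the braid relations. We will not need this.) The preimages of $X$ and $\Omega$ are $\Xp$ and $\Op$. The group $\Wp$ acts on $V$ through $W$. We write $\bar w \in W_0$ for the linear part of $w$, and $w(x) = wxw^{-1}$ for $x \in \Xp$.

Let $\fH(C,C')$ be the set of hyperplanes separating two chambers, and put $\ell(w) = \#\fH(C_0,wC_0)$. Let $\Phi$ be the finite set of unit vectors normal to some member of $\fH$. A vector is \textbf{regular} if it is orthogonal to no element of $\Phi$. The \textbf{Weyl chambers} are the connected components of the set of regular vectors. Given a Weyl chamber $D$, or a vector $\xi \in D$, the \textbf{positive side} of $H \in \fH$ is the side towards which $\xi$ points.

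We use the following facts on reflection groups \cite[Ch.~V, \S 3]{Bourbaki}. The set $S$ is finite, and every member of $\fH$ is a $W$-translate of some $H_s$. Every $w \in \Wp$ has a \textit{reduced expression} $w = n_{s_1}\cdots n_{s_r}u$ with $r = \ell(w)$ and $u \in \Op$. The associated gallery $C_i = s_1 \cdots s_i C_0$ crosses each member of $\fH(C_0,wC_0)$ once and no other hyperplane. Finally, no element of $W_0$ other than $1$ fixes a regular vector.

\begin{notation}
Fix a point $p_0 \in C_0$ and put $\nu(w) = wp_0 - p_0$. For $x \in \Xp$, this is the translation vector of $x$, and
\[ \nu(xw) = \nu(x)+\nu(w), \qquad \nu(w(x)) = \bar w\,\nu(x). \]
For a Weyl chamber $D$, let $\Xp_D$ be the monoid $\{x \in \Xp : \nu(x) \in \overline D\}$.

Take indeterminates $\bq_H$, one for each $W$-orbit in $\fH$, and let $\bq(w)$ be the product of the $\bq_H$ over $H \in \fH(C_0,wC_0)$. The set $\fH(C_0,vwC_0)$ is the symmetric difference of $\fH(C_0,vC_0)$ and $\fH(vC_0,vwC_0) = v\fH(C_0,wC_0)$. Hence
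\begin{equation}\label{eq:X}
\mathbb X(v,w) := \frac{\bq(v)\bq(w)}{\bq(vw)} = \prod_{H \in \fH(C_0,vC_0) \cap \fH(vC_0,vwC_0)} \bq_H^2 .
\end{equation}
In particular $\mathbb X(v,w) = 1$ when $\ell(vw) = \ell(v)+\ell(w)$.
\end{notation}

\begin{lemma}\label{lem:geom}
Let $D$ be a Weyl chamber, $x \in \Xp$ and $w \in \Wp$.
\begin{enumerate}
\item[(a)] There is a $y \in \Xp$ with $\nu(y) \in D$.
\item[(b)] If $\nu(x),\nu(w) \in \overline D$, then $\ell(xw) = \ell(x)+\ell(w)$.
\item[(c)] $\bq(w(x)) = \bq(x)$.
\item[(d)] $x \in \Xp_D$ if and only if $C_0$ is on the negative side of every member of $\fH(C_0,xC_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $\mathbb Q\,\nu(\Xp) + L$ is dense in $V$, and $D$ is an open cone stable under translation by $L$.

(b) The broken line through $p_0$, $xp_0 = p_0+\nu(x)$ and $xwp_0 = p_0+\nu(x)+\nu(w)$ crosses hyperplanes only from the negative to the positive side. So it crosses none of them twice.

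(c) Let $e(w)$ be the exponent of one fixed indeterminate in $\bq(w)$. By \eqref{eq:X} the function $e$ is subadditive, and by (b) we have $e(x^n) = n\,e(x)$ for every translation $x$ and all $n \geq 1$. Thus
\[ n\,e(w(x)) = e(wx^nw^{-1}) \leq n\,e(x) + e(w)+e(w^{-1}). \]
Letting $n \to \infty$ gives $e(w(x)) \leq e(x)$, and the opposite inequality follows by symmetry.

(d) The condition is clearly necessary. If $\nu(x) \notin \overline D$, then $\nu(x)$ points to the negative side of some $H \in \fH$. One of the translates $x^nH$, $n \in \Z$, separates $p_0$ from $p_0+\nu(x)$, and $p_0$ is on its positive side.
\end{proof}

\subsection{The algebras}

Let $R$ be a commutative ring. \textbf{Parameters} are elements $a_s \in R$ and $b_s \in R[T]$, for $s \in S$, such that
\begin{equation}\label{eq:param}
s\pi(w) = \pi(w)t \quad\Longrightarrow\quad a_s = a_t \ \text{ and }\ n_s w b_t = b_s w n_t \ \text{ in } R[\Wp]
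\end{equation}
for all $s,t \in S$ and $w \in \Wp$. This is the condition of \cite[Theorem 2.3.1]{Schmidt}, written for $wn_t$ in place of $w$. It implies that $b_s$ commutes with $n_s$, and that $a_{wH_s} := a_s$ defines an element $a_H$ for each $H \in \fH$.

\begin{definition}
The \textbf{affine pro-$p$ Hecke algebra} $\cH$ with these parameters is the $R$-algebra with basis $(T_w)_{w \in \Wp}$ and relations
\[ T_vT_w = T_{vw} \ \text{ if } \ell(vw) = \ell(v)+\ell(w), \qquad T_{n_s}^2 = a_sT_{n_s^2} + T_{n_s}b_s . \]
Here $R[T]$ is embedded in $\cH$ by $t \mapsto T_t$.
\end{definition}

The relations give
\begin{equation}\label{eq:left}
T_{n_s}T_w = \begin{cases} T_{n_sw} & \text{if } \ell(n_sw) > \ell(w), \\ a_sT_{n_sw} + b_sT_w & \text{otherwise.}\end{cases}
\end{equation}
So they determine the product, and $\cH$ is compatible with change of coefficients.

\begin{rmk}
The existence of $\cH$ is presupposed by the structure theorem. For completeness we recall the standard argument (cf.\ \cite[Ch.~IV, \S 2, Ex.~23]{Bourbaki}, \cite{VigI,Schmidt}). Define linear operators on $R[\Wp]$ by $\lambda_s(w) = n_sw$ and $\rho_t(w) = wn_t$ when the length goes up, and by $\lambda_s(w) = (a_sn_s+b_s)w$ and $\rho_t(w) = w(a_tn_t+b_t)$ when it goes down. They commute with right and left multiplication by $\Op$, respectively.

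We claim that $\lambda_s\rho_t(w) = \rho_t\lambda_s(w)$. If $s\pi(w) \neq \pi(w)t$, then $H_s \neq wH_t$. So the same case of $\lambda_s$ applies at $w$ and $wn_t$, and the same case of $\rho_t$ applies at $w$ and $n_sw$, which gives the claim. If $s\pi(w) = \pi(w)t$, the difference of the two sides is $b_swn_t - n_swb_t$ or $a_s(n_swb_t - b_swn_t)$, which vanishes by \eqref{eq:param}.

Let $\cH$ be the algebra generated by the $\lambda_s$ and the left multiplications by $\Op$. By reduced expressions, $1$ generates $R[\Wp]$ both under $\cH$ and under the right-hand operators, which commute with $\cH$. Hence evaluation at $1$ is a bijection $\cH \to R[\Wp]$. Let $T_w$ be the preimage of $w$. The relations follow by evaluating at $1$.
\end{rmk}

We write $\bX(v,w) \in R$ for the image of $\mathbb X(v,w)$ under $\bq_H^2 \mapsto a_H$. From \eqref{eq:X} and Lemma \ref{lem:geom}(c) we get, for $v \in \Wp$ and $x,y \in \Xp$,
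\begin{equation}\label{eq:Xinv}
\bX(v,x) = \bX(v(x),v), \qquad \bX(v(x),v(y)) = \bX(x,y).
\end{equation}

\subsection{Integral Bernstein maps}

Let $\xi$ be regular and let $w = n_{s_1}\cdots n_{s_r}u$ be a reduced expression. Put $U_i = T_{n_{s_i}}$ if the $i$-th step of the associated gallery crosses its hyperplane from the negative to the positive side, and $U_i = T_{n_{s_i}} - b_{s_i}$ otherwise. Define
\[ \htheta_\xi(w) := U_1\cdots U_rT_u . \]
This is the integral Bernstein map $\htheta_{\mathfrak o}$ of \cite{Schmidt} for the spherical orientation $\mathfrak o$ attached to the Weyl chamber of $\xi$.

\begin{prop}\label{prop:theta}
The element $\htheta_\xi(w)$ does not depend on the reduced expression. The $\htheta_\xi(w)$, $w \in \Wp$, form an $R$-basis of $\cH$, and
\begin{equation}\label{eq:product}
\htheta_\xi(v)\,\htheta_{\bar v^{-1}\xi}(w) = \bX(v,w)\,\htheta_\xi(vw).
\end{equation}
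\end{prop}
\begin{proof}
By \eqref{eq:left}, $\htheta_\xi(w) - T_w$ is a combination of elements $T_v$ with $\ell(v) < \ell(w)$. This gives the basis property.

The Hecke algebra over the polynomial ring $R[\bq_H^2]$ with parameters $(\bq_{H_s}^2,b_s)$ maps onto $\cH$ and embeds into the one over $R[\bq_H^{\pm1}]$. It suffices to prove the other two assertions in this last algebra. There the elements $\widetilde T_w := \bq(w)^{-1}T_w$ multiply like the $T_w$ when lengths add. They are invertible, because the quadratic relation says
\[ \widetilde T_{n_s^{-1}}^{\,-1} = \bq_{H_s}^{-1}(T_{n_s}-b_s). \]

Call $g \in \Wp$ \textit{remote} for $\xi$ and a finite subset of $\fH$ if $g^{-1}C_0$ is on the negative side of each member of this subset. Large powers of an element $y$ as in Lemma \ref{lem:geom}(a) are remote. We claim that if $g$ is remote for $\xi$ and $\fH(C_0,wC_0)$, then
\begin{equation}\label{eq:closed}
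\htheta_\xi(w) = \bq(w)\,\widetilde T_g^{\,-1}\widetilde T_{gw}.
\end{equation}
Indeed, put $g_i = gn_{s_1}\cdots n_{s_i}$, so that $\ell(g_i) = \#\fH(g^{-1}C_0,C_i)$. If the $i$-th crossing goes to the positive side, it leads away from $g^{-1}C_0$, and $\widetilde T_{g_i} = \widetilde T_{g_{i-1}}\widetilde T_{n_{s_i}}$. Otherwise $\widetilde T_{g_{i-1}} = \widetilde T_{g_i}\widetilde T_{n_{s_i}^{-1}}$. In both cases $\widetilde T_{g_{i-1}}^{\,-1}\widetilde T_{g_i} = \bq_{H_{s_i}}^{-1}U_i$. Multiplying these equations gives \eqref{eq:closed}, whose right side does not involve the reduced expression.

Now let $g$ be remote for $\xi$ and $\fH(C_0,vC_0) \cup \fH(vC_0,vwC_0)$, a set containing $\fH(C_0,vwC_0)$. Then $gv$ is remote for $\bar v^{-1}\xi$ and $\fH(C_0,wC_0)$. So \eqref{eq:product} follows from \eqref{eq:closed} and
\[ (\widetilde T_g^{\,-1}\widetilde T_{gv})(\widetilde T_{gv}^{\,-1}\widetilde T_{gvw}) = \widetilde T_g^{\,-1}\widetilde T_{gvw}. \qedhere \]
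\end{proof}

\subsection{Folding shortens distances}

The product formula \eqref{eq:product} covers $\htheta_\xi(v)\htheta_\eta(w)$ when $\xi = \bar v\eta$. The next lemma says that in general it holds up to terms for which this equation is closer to being true.

\begin{lemma}\label{lem:fold}
Let $\xi,\eta$ be regular and $v,w \in \Wp$. Then
\[ \htheta_\xi(v)\,\htheta_\eta(w) - \bX(v,w)\,\htheta_\xi(vw) \]
lies in the $R$-span $M$ of the elements $\htheta_\xi(v'w)$ with $\|\xi - \bar v'\eta\| < \|\xi - \bar v\eta\|$.
\end{lemma}
\begin{proof}
We use induction on $\ell(w)$. If $\ell(w) = 0$, then $\htheta_\eta(w) = T_w$ does not depend on $\eta$, and \eqref{eq:product} applies.

Otherwise write $w = n_sw'$ with $\ell(w') = \ell(w)-1$. Let $\sigma$ be the linear part of $n_s$, and put
\[ \eta' = \sigma\eta, \qquad \zeta = \bar v^{-1}\xi, \qquad c = \|\xi-\bar v\eta\| = \|\zeta-\eta\|. \]
Substituting $v'' = v'n_s$, we see that $M$ is spanned by the $\htheta_\xi(v''w')$ with $\|\xi-\bar v''\eta'\| < c$.

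By definition $\htheta_\eta(n_s) = \htheta_\zeta(n_s) + \varepsilon b_s$, where $\varepsilon = 0$ if $\zeta$ and $\eta$ are on the same side of the mirror of $\sigma$, and $\varepsilon = \pm1$ otherwise. So \eqref{eq:product} gives
\[ \htheta_\xi(v)\,\htheta_\eta(w) = \bX(v,n_s)\,\htheta_\xi(vn_s)\,\htheta_{\eta'}(w') + \varepsilon\,\htheta_\xi(v)\,b_s\,\htheta_{\eta'}(w'). \]
We have $\|\xi-\bar v\sigma\eta'\| = c$, and $\bX(v,n_s)\bX(vn_s,w') = \bX(v,w)$ by \eqref{eq:X}. By induction, the first summand is therefore congruent to $\bX(v,w)\htheta_\xi(vw)$ modulo $M$.

If $\varepsilon \neq 0$, then $\sigma$ reflects $\eta$ to the side of $\zeta$, whence
\[ \|\xi-\bar v\eta'\| = \|\zeta-\sigma\eta\| < \|\zeta-\eta\| = c. \]
Now $\htheta_\xi(v)b_s$ is a combination of elements $\htheta_\xi(vt)$ with $t \in T$, and $vt$ has linear part $\bar v$. By induction the second summand, including its leading terms, lies in $M$.
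\end{proof}

\section{The structure theory}\label{sec:structure}

Fix a regular vector $\xi$ and write $\htheta = \htheta_\xi$. The \textbf{support} of $h = \sum c_w\htheta(w)$ is the finite set of $w$ with $c_w \neq 0$. Translations have trivial linear part, so \eqref{eq:product} gives
\begin{equation*}\tag{P}\label{eq:P}
\htheta(x)\,\htheta(w) = \bX(x,w)\,\htheta(xw) \qquad (x \in \Xp,\ w \in \Wp).
\end{equation*}
For a subgroup $Y \leq \Xp$, the span $\cA(Y)$ of the $\htheta(y)$, $y \in Y$, is thus a subalgebra. We put $\cA = \cA(\Xp)$. By \eqref{eq:Xinv}, the rule $v(\htheta(x)) = \htheta(v(x))$ defines an action of $\Wp$ on $\cA$ by $R$-algebra automorphisms.

\subsection{Finiteness from the weak order}\label{sub:finite}

For chambers, write $C \preceq C'$ if $\fH(C_0,C) \subseteq \fH(C_0,C')$. This partial order is the weak order. Counting hyperplanes shows that
\begin{equation}\label{eq:weak}
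v^{-1}C_0 \preceq w^{-1}C_0 \quad\Longleftrightarrow\quad \ell(w) = \ell(wv^{-1}) + \ell(v).
\end{equation}
Given $P \subseteq \Wp$, choose for each minimal member $C$ of $\{w^{-1}C_0 : w \in P\}$ one $v \in P$ with $v^{-1}C_0 = C$. Let $P_{\min}$ be the set of chosen elements.

\begin{lemma}\label{lem:dickson}
The set $P_{\min}$ is finite, and for each $w \in P$ there is a $v \in P_{\min}$ with $\ell(w) = \ell(wv^{-1})+\ell(v)$.
\end{lemma}
\begin{proof}
For $\alpha \in \Phi$, let $m_\alpha(C)$ count the members of $\fH(C_0,C)$ that are orthogonal to $\alpha$ and meet the ray $p_0+\R_{>0}\alpha$. These are the first $m_\alpha(C)$ hyperplanes orthogonal to $\alpha$ along the ray. So $C \preceq C'$ if and only if $m_\alpha(C) \leq m_\alpha(C')$ for all $\alpha$, and the chambers embed as an ordered set into $\N^\Phi$. By Dickson's lemma \cite{Dickson}, a subset of $\N^\Phi$ has finitely many minimal elements, and each of its elements lies above one of them. Now apply \eqref{eq:weak}.
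\end{proof}

\begin{lemma}\label{lem:fg}
Let $Y \leq \Xp$ be a subgroup.
\begin{enumerate}
\item[(a)] For a coset $P = Yw_1 \subseteq \Wp$, the span of the $\htheta(w)$, $w \in P$, is generated as a left $\cA(Y)$-module by the finitely many $\htheta(v)$, $v \in P_{\min}$.
\item[(b)] For a Weyl chamber $D$, put $Y_D = Y \cap \Xp_D$. Then $y \mapsto \htheta(y)$ defines an algebra embedding $\iota_D : R[Y_D] \to \cA(Y)$, and $\cA(Y) = \sum_D \iota_D(R[Y_D])$.
\item[(c)] If $T$ is finitely generated, so are the monoids $Y_D$ and the $R$-algebra $\cA(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $w$ and $v$ as in Lemma \ref{lem:dickson}, we have $wv^{-1} \in Y$ and $\htheta(w) = \htheta(wv^{-1})\htheta(v)$ by \eqref{eq:P}.

(b) This follows from \eqref{eq:P} and Lemma \ref{lem:geom}(b), since the closed Weyl chambers cover $V$.

(c) Every subgroup of $\Xp$ is an extension of a subgroup of $X$ by a subgroup of $T$, hence finitely generated. This applies to $Y \cap \Op$, which lies in $Y_D$ by Lemma \ref{lem:geom}(d). Let $P$ be the set of elements of positive length in $Y_D$. For $y \in P$, choose $v \in P_{\min}$ with $\ell(y) = \ell(yv^{-1})+\ell(v)$. Then $\fH(C_0,yv^{-1}C_0) \subseteq \fH(C_0,yC_0)$, so $yv^{-1} \in Y_D$ by Lemma \ref{lem:geom}(d). By induction on the length, $Y_D$ is generated by $P_{\min}$ and $Y \cap \Op$. The assertion on $\cA(Y)$ follows from (b).
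\end{proof}

\subsection{A filtration and the centralizer of $\cA$}

\begin{definition}
The \textbf{order} of $w \in \Wp$ is $\delta(w) = \|\xi-\bar w\xi\|$. For $c \in \R$, let $\cH_{<c}$ be the $R$-span of the $\htheta(w)$ with $\delta(w) < c$.
\end{definition}

The function $\delta$ is constant on cosets of the normal subgroup $\Xp$, so it takes finitely many values. It vanishes exactly on $\Xp$. Apply Lemma \ref{lem:fold} with $\eta = \xi$ and $w = x \in \Xp$. Since $\bX(v,x)\htheta(vx) = \htheta(v(x))\htheta(v)$ by \eqref{eq:Xinv} and \eqref{eq:P}, we obtain
\begin{equation}\label{eq:star}
\htheta(v)f \equiv v(f)\,\htheta(v) \pmod{\cH_{<\delta(v)}} \qquad (v \in \Wp,\ f \in \cA).
\end{equation}
For $v \in \Xp$ this is an equality.

\begin{lemma}\label{lem:rigid}
Let $v \in \Wp$, and let $h \in \cH$ satisfy $hf = v(f)h$ for all $f \in \cA$. If $w$ has maximal order in the support of $h$, then $\bar w = \bar v$, and hence $\delta(w) = \delta(v)$.
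\end{lemma}
\begin{proof}
Choose a Weyl chamber $D$ with $\nu(w) \in \overline D$, and $y \in \Xp$ with $\nu(y) \in D$. For $n \geq 1$ we have
\[ \htheta(y^n)\,h = h\,\htheta(v^{-1}y^nv). \]
By Lemma \ref{lem:geom}(b), $\bX(y^n,w) = 1$. So by \eqref{eq:P}, the element $y^nw$, which has order $\delta(w)$, is in the support of the left side. By \eqref{eq:star} and the maximality of $\delta(w)$, the right side is congruent modulo $\cH_{<\delta(w)}$ to a combination of the $\htheta(w'v^{-1}y^nv)$ with $w' \in \op{supp}(h)$. Thus $y^nw = w'v^{-1}y^nv$ for some such $w'$. With $g = wv^{-1}$, this says
\[ y^ngy^{-n} \in \op{supp}(h)\,v^{-1} \qquad \text{for all } n \geq 1. \]
The set on the right is finite, so $g$ commutes with $y^k$ for some $k \geq 1$. Then $\bar g$ fixes the regular vector $k\nu(y)$, and $\bar g = 1$.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $G$ be $\Xp$ or $\Wp$. If $z \in \cA$ commutes with $\htheta(v)$ for all $v \in G$, then $z \in \cA^G$.
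\end{lemma}
\begin{proof}
Write $z = \sum c_x\htheta(x)$ and let $v \in G$. By \eqref{eq:star}, the element $(z-v(z))\htheta(v)$ lies in $\cH_{<\delta(v)}$. By \eqref{eq:P} its support is in $\Xp v$, so it is zero. Taking the coefficient of $\htheta(xv)$ and using Lemma \ref{lem:geom}(b), we find that
\[ c_x = c_{v^{-1}xv} \quad \text{whenever $\nu(x)$ and $\nu(v)$ lie in a common closed Weyl chamber.} \]
Now let $x \in \Xp$ and $v \in G$ be arbitrary. Choose $D$ with $\nu(x) \in \overline D$, and $y \in \Xp$ with $\nu(y) \in D$. After replacing $y$ by a large power, we also have $\nu(yv) \in D$. The element $x' = yxy^{-1}$ has $\nu(x') = \nu(x)$. So the displayed equation applies to the pairs $(x',y)$ and $(x',yv)$, and gives $c_x = c_{x'} = c_{v^{-1}xv}$.
\end{proof}

\begin{prop}\label{prop:centralizer}
The centralizer of $\cA$ in $\cH$ is $Z(\cA) = \cA^{\Xp}$.
\end{prop}
\begin{proof}
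The centralizer is contained in $\cA$ by Lemma \ref{lem:rigid} with $v = 1$, and then in $\cA^{\Xp}$ by Lemma \ref{lem:inv}. The reverse inclusion is \eqref{eq:star} for $v \in \Xp$.
\end{proof}

\subsection{The center}

\begin{theorem}\label{thm:center}
We have $Z(\cH) = \cA^{\Wp}$. The sums $z_\gamma = \sum_{x \in \gamma}\htheta_\xi(x)$, where $\gamma$ runs through the finite $\Wp$-orbits in $\Xp$, form an $R$-basis of the center and do not depend on $\xi$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:centralizer} and Lemma \ref{lem:inv} give $Z(\cH) \subseteq \cA^{\Wp}$.

Conversely, let $z \in \cA^{\Wp}$ and put $\partial(h) = zh-hz$. Since $z$ commutes with $\cA$, the map $\partial$ is an endomorphism of $\cH$ as an $\cA$-bimodule. Suppose that $\partial \neq 0$, and choose $v$ of minimal order with $h := \partial(\htheta(v)) \neq 0$. Then $\partial$ kills $\cH_{<\delta(v)}$, and applying $\partial$ to \eqref{eq:star} yields
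\[ hf = v(f)h \qquad (f \in \cA). \]
By Lemma \ref{lem:rigid}, the support of $h$ contains an element of order $\delta(v)$. But \eqref{eq:star} for $f = z$ says that $h \in \cH_{<\delta(v)}$. This contradiction shows that $z$ is central.

The $z_\gamma$ form a basis of the invariants because $\Wp$ permutes the basis of $\cA$. Let $\eta$ be another regular vector, and let $z'_\gamma = \sum_{x \in \gamma}\htheta_\eta(x)$. By Lemma \ref{lem:fold} with $v = 1$, the difference $\htheta_\eta(x)-\htheta_\xi(x)$ is a combination of elements $\htheta_\xi(v'x)$ with $\|\xi-\bar v'\eta\| < \|\xi-\eta\|$, and so with $\bar v' \neq 1$. Hence the support of $z'_\gamma-z_\gamma$ is disjoint from $\Xp$. On the other hand, $z'_\gamma-z_\gamma$ is central by what we have just proved for $\xi$ and $\eta$, so it lies in $\cA$. It is therefore zero.
\end{proof}

\subsection{The structure theorem}

We now state the theorem, with its parts numbered as in \cite[Theorem 3.7.1]{Schmidt}. Consider the condition
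\begin{equation*}\tag{F}\label{eq:F}
\text{$T$ is finitely generated, and every $\Wp$-orbit in $\Xp$ is finite.}
\end{equation*}
It holds whenever $T$ is finite. In parts (iv), (v) and (viii)--(x), Schmidt assumes \eqref{eq:F} and, in addition, that $T$ is finite or $R$ is noetherian.

\begin{theorem}\label{thm:structure}
Let $\cH$ be an affine pro-$p$ Hecke algebra over a commutative ring $R$, and let $\htheta$ be the integral Bernstein map of a spherical orientation.
\begin{enumerate}
\item[(i)] The $\htheta(x)$, $x \in \Xp$, are an $R$-basis of a subalgebra $\cA$, and $\htheta(x)\htheta(y) = \bX(x,y)\htheta(xy)$.
\item[(ii)] The group $\Wp$ acts on $\cA$ by $R$-algebra automorphisms through $w(\htheta(x)) = \htheta(w(x))$. The centralizer of $\cA$ in $\cH$ is $Z(\cA) = \cA^{\Xp}$.
\item[(iii)] For each Weyl chamber $D$, the map $x \mapsto \htheta(x)$ defines an algebra embedding $\iota_D : R[\Xp_D] \to \cA$, and $\cA = \sum_D \iota_D(R[\Xp_D])$. If $T$ is finitely generated, so are the monoids $\Xp_D$ and the $R$-algebras $R[\Xp_D]$ and $\cA$.
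\item[(iv)] Under \eqref{eq:F}, $\cA$ is a finitely generated $\cA^{\Xp}$-module.
\item[(v)] Under \eqref{eq:F}, $\cA^{\Xp}$ is a finitely generated $R$-algebra.
\item[(vi)] The center of $\cH$ is $\cA^{\Wp}$. It has the $R$-basis $z_\gamma = \sum_{x \in \gamma}\htheta(x)$, indexed by the finite $\Wp$-orbits $\gamma \subseteq \Xp$, and this basis is the same for all spherical orientations.
\item[(vii)] For $w \in W_0$, the set $\Lambda_w$ of $\preceq$-minimal $X$-translates of $w^{-1}C_0$ is finite. For each $w$ and each $C \in \Lambda_w$, choose $\widetilde w \in \Wp$ with linear part $w$ and $\widetilde w^{-1}C_0 = C$. The finitely many elements $\htheta(\widetilde w)$ generate $\cH$ as a left $\cA$-module.
\item[(viii)] Under \eqref{eq:F}, $\cA$ is a finitely generated $Z(\cH)$-module.
\item[(ix)] Under \eqref{eq:F}, $Z(\cH)$ is a finitely generated $R$-algebra.
\item[(x)] Under \eqref{eq:F}, $\cH$ is a finitely generated $Z(\cH)$-module.
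\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Proposition \ref{prop:theta}, part (ii) from \eqref{eq:Xinv} and Proposition \ref{prop:centralizer}, and part (vi) is Theorem \ref{thm:center}. Parts (iii) and (vii) are Lemma \ref{lem:fg} for $Y = \Xp$. Indeed, if $P$ is the coset of elements with linear part $w$, the chambers $v^{-1}C_0$, $v \in P$, are exactly the $X$-translates of $w^{-1}C_0$.

Assume \eqref{eq:F}, and let $Y$ be the center of the group $\Xp$. The group $\Xp$ has finitely many generators, and the centralizer of each has finite index. So $Y$ has finite index in $\Xp$, and hence in $\Wp$. It is normal in $\Wp$, which acts on it through the finite group $W_0$. The algebra $\mathcal B = \cA(Y)$ lies in $\cA^{\Xp} = Z(\cA)$, so it is commutative. By Lemma \ref{lem:fg}, it is a finitely generated $R$-algebra, and $\cA$ and $\cH$ are finitely generated left $\mathcal B$-modules.

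Let $f_1,\dots,f_m$ generate $\mathcal B$, and let $\mathcal C$ be the $R$-algebra generated by the coefficients of the monic polynomials
\[ \prod_{w \in W_0}\bigl(t - w(f_i)\bigr) \in \mathcal B[t], \qquad i = 1,\dots,m. \]
Then $\mathcal B$ is a finitely generated $\mathcal C$-module, and so are $\cA$ and $\cH$. Moreover
\[ \mathcal C \subseteq \mathcal B^{W_0} \subseteq \cA^{\Wp} = Z(\cH) \subseteq \cA^{\Xp} \subseteq \cA . \]
This proves (iv), (viii) and (x).

If $R$ is noetherian, so is $\mathcal C$ by Hilbert's basis theorem. The submodules $Z(\cH)$ and $\cA^{\Xp}$ of $\cA$ are then finitely generated over $\mathcal C$, which proves (v) and (ix) in this case. In general, let $R_0 \subseteq R$ be the subring generated by the $a_s$ and the coefficients of the $b_s$. It is finitely generated, hence noetherian. The Hecke algebra over $R_0$ is the subring $\bigoplus R_0T_w$ of $\cH$, and it contains the $\htheta(w)$. Over both $R_0$ and $R$, the two invariant algebras are spanned by the same orbit sums. So algebra generators over $R_0$ are also algebra generators over $R$.
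\end{proof}

\begin{rmk}
The proof of the finiteness statements in \cite{Schmidt} treats the commutators of $\Xp$ as central elements of $\cA$. This is correct when $T$ is central in $\Xp$, but it does not follow from the axioms: take $V = 0$, $\Wp = \Xp = S_3$ and $T = A_3$. Passing to the center of $\Xp$, as above, makes such an assumption unnecessary.
\end{rmk}

\end{document}
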